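# Stochastic Bäcklund transformations for Calogero–Moser systems of every rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** O'Connell showed that adding white noise to the constant of motion in a two-particle Calogero–Moser Bäcklund transformation produces the diffusion associated with the quantum system. We prove this for any number of particles. For the interlacing kernel, rational or hyperbolic, the result holds for all $\beta>2$. For the Hallnäs–Ruijsenaars kernel it holds for all $\beta>0$. In the first case the solution is given by a continuous path transformation, which tends to the continuous RSK map as $\beta\downarrow2$. For two rational particles we also treat every $\beta>0$ and allow a start at the origin. This gives a Pitman theorem for Bessel processes of every dimension greater than one.

## 1. Introduction

### 1.1 Previous results

Pitman's theorem [P] represents the three-dimensional Bessel process as a functional of one Brownian motion. Bougerol–Jeulin [BJ] and O'Connell–Yor [OY] extended it to $n$-particle Dyson Brownian motion with $\beta=2$; see also [BBO]. O'Connell [O1] proved the analogue for the $n$-particle Toda lattice.

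For Calogero–Moser systems with general coupling, the best results of this kind known to me are in [O2]. They concern two particles, and require $\beta\ge4$ for the interlacing kernel (Theorem 3.3, the discussion after it, and Section 4) and $\beta>1$ for the Hallnäs–Ruijsenaars kernel (Theorem 5.3). That paper remarks that most of its constructions extend to higher rank, but gives no such Calogero–Moser theorem. It also leaves unproved the interlacing case at smaller couplings, where the process reaches the boundary.

A different coupling, driven by $n(n+1)/2$ independent Brownian motions, was introduced by Gorin and Shkolnikov [GS]. They proved that its SDE is weakly well posed for $\beta>2$, and identified the rows as Dyson processes for $\beta\ge4$. A general theory of couplings with independent noises is in [BPS]. Ramanan and Shkolnikov [RS] proved the intertwining of the Dyson semigroups for all $\beta>0$. These results do not give a Pitman-type transformation of $n$ Brownian motions.

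### 1.2 Setting

Fix $n\ge2$, $\theta=\beta/2>0$, $\varepsilon\ge0$ and $\lambda\in\mathbb R^n$. Put $s(z)=\sinh(\varepsilon z)/\varepsilon$, with $s(z)=z$ if $\varepsilon=0$, and $c=s'/s$. Write $\Sigma x$ for the sum of the coordinates of $x$. On $C_k=\{x_1>\dots>x_k\}$ define
$$D(x)=\prod_{i<j}s(x_i-x_j),\qquad H_k=\tfrac12\Delta-\sum_{i<j}\frac{\theta(\theta-1)}{s(x_i-x_j)^2}.$$
We consider two kernels on $C_k\times C_{k-1}$.

**Case I (interlacing).** Here $\theta>1$, $\mu=\theta-1$, $\lambda$ is arbitrary, and
$$K(x,y)=\Big(\frac{\prod_{i,j}|s(x_i-y_j)|}{D(x)D(y)}\Big)^{\mu}\,\mathbf 1\{x_1>y_1>x_2>\dots>y_{k-1}>x_k\}.$$

**Case II (Hallnäs–Ruijsenaars [HR]).** Here $\theta>0$, $\varepsilon>0$, $\mu=-\theta$, $\max\lambda_i-\min\lambda_i<2\theta\varepsilon$, and
$$K(x,y)=\Big(\frac{\prod_{i,j}\cosh\varepsilon(x_i-y_j)}{D(x)D(y)}\Big)^{\mu}.$$

Set $K_k=e^{\lambda_k(\Sigma x-\Sigma y)}K$, $\psi_1(x)=e^{\lambda_1x}$, and
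$$\psi_k(x)=\int_{C_{k-1}}K_k(x,y)\psi_{k-1}(y)\,dy,\qquad \Lambda_k(x,dy)=\frac{K_k(x,y)\psi_{k-1}(y)}{\psi_k(x)}\,dy.$$
Let $S_k=C_k$ in Case I and $S_k=\overline{C_k}$ in Case II. In Case II the factor $D(x)^\theta$ cancels in $\Lambda_k$, so $\Lambda_k(x,\cdot)$ is defined for all $x\in S_k$. Put
$$\nu_x=\Lambda_n(x,dx^{n-1})\,\Lambda_{n-1}(x^{n-1},dx^{n-2})\cdots\Lambda_2(x^2,dx^1).$$

With $e_k=\frac12\sum_{i\le k}\lambda_i^2$, we will check that $H_k\psi_k=e_k\psi_k$. Hence
$$L_k:=\psi_k^{-1}(H_k-e_k)\psi_k=\tfrac12\Delta+\nabla\log\psi_k\cdot\nabla .$$
The *$L_k$-diffusion* is the $S_k$-valued solution of $dX=dB+\nabla\log\psi_k(X)\,dt$.

On $G=\{(x,y)\in C_k\times C_{k-1}:K(x,y)>0\}$ define
$$b_i=(\partial_{x_i}+\partial_{y_i})\log K\quad(i<k),\qquad b_k=\partial_{x_k}\log K.$$
Let $W$ be a Brownian motion in $\mathbb R^n$ with drift $\lambda$, started at $0$. The **stochastic Bäcklund transformation** is the system $dX^1_1=dW_1$ and, for $2\le k\le n$,
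$$
\begin{aligned}
dX^k_i&=dX^{k-1}_i+b_i(X^k,X^{k-1})\,dt\qquad(i<k),\\
dX^k_k&=dW_k+b_k(X^k,X^{k-1})\,dt.
\end{aligned}\tag{1}
$$
A *solution* is a continuous path satisfying the integrated equations, such that $X^k(t)\in S_k$ for all $t$, $(X^k,X^{k-1})\in G$ for almost all $t$, and the drifts are locally integrable in time.

The classical Bäcklund equations $\dot x=\nabla_x\log K_k$, $\dot y=-\nabla_y\log K_k$ imply (1) with $dW_k=\lambda_kdt$. Translation invariance gives $\sum_ib_i=0$, so
$$d(\Sigma X^k-\Sigma X^{k-1})=dW_k.$$
Thus (1) adds white noise to the $n$ constants of motion and nowhere else. Its triangular form is modelled on the Toda construction of [O1].

### 1.3 New results

**Theorem 1.** *Assume Case I or Case II. Let $X^n(0)=x\in S_n$, and let the lower rows at time $0$ have law $\nu_x$, independently of $W$.*

1. *Almost surely, (1) has exactly one solution on $[0,\infty)$. It is an adapted measurable function of $W$ and the initial array.*
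2. *In its own filtration, $X^n$ is the $L_n$-diffusion started at $x$.*
3. *Given $(X^n(u))_{u\le t}$, the lower rows at time $t$ have law $\nu_{X^n(t)}$.*

In Case I with $\varepsilon=0$ and $\lambda=0$, the Dixon–Anderson integral [F, Ch. 4] gives $\psi_n=\text{const}\cdot D^\theta$. Then $X^n$ is $\beta$-Dyson Brownian motion and $\nu_x$ is the $\beta$-corners law.

In Case I the solution map extends to every continuous input. Write
$$g_i=x_i-y_i,\qquad a_i=y_i-x_{i+1}\qquad(1\le i<k),$$
and let $E=\{(x,y)\in C_k\times C_{k-1}:\text{all }a_i,g_i\ge0\}$. The terms $c(x_i-y_i)$ and $c(y_i-x_i)$ cancel in $b_i$. Therefore
$$b_i=\mu\Big(\frac1{a_i}-\frac1{a_{i-1}}+r_i(x,y)\Big),$$
where $1/a_0$ and $1/a_k$ are omitted, and $r$ is smooth near $E$ and independent of $\mu$.

**Theorem 2.** *Let $\mu\ge0$. Let $y:[0,\infty)\to C_{k-1}$ and $w:[0,\infty)\to\mathbb R$ be continuous, with $w(0)=0$, and let $x(0)$ strictly interlace $y(0)$. Put $v_i=y_i-y_i(0)$ for $i<k$, and $v_k=w$. There is a unique pair consisting of a continuous path $x$ with $(x,y)\in E$, and continuous nondecreasing $\ell_1,\dots,\ell_{k-1}$ starting at $0$, such that*
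$$x_i(t)=x_i(0)+v_i(t)+\ell_i(t)-\ell_{i-1}(t)+\mu\int_0^tr_i(x,y)\,du,\qquad a_i\,d\ell_i=\mu\,dt.\tag{2}$$
*Here $\ell_0=\ell_k=0$, and the second equation is imposed for $1\le i<k$. The solution is non-anticipating, and is continuous in $(\mu,x(0),y,w)$ for locally uniform convergence.*

Every solution of (1) in Case I solves (2) row by row, with $d\ell_i=\mu\,dt/a_i$. At $\mu=0$, (2) is the iterated Skorokhod reflection that defines the continuous RSK map of [BJ, OY], here started from an initial array. So iterating (2) gives a continuous deformation of that map. With initial law $\nu_x$, it turns $n$ Brownian motions into $\beta$-Dyson Brownian motion for every $\beta>2$.

For two rational particles we can go further. In the coordinates of [O2] the equation is
$$dX=dU+\mu\Big(\frac2{X+U}-\frac1X\Big)dt,\qquad X\ge|U|,\qquad \mu=\theta-1.$$
While $X+U>0$, this is equivalent to the following equation for $V=(X+U)^2/4$:
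$$dV=2\sqrt V\,dU+\Big(1+\mu\frac{X-U}{2X}\Big)dt,\qquad X=2\sqrt V-U\ge|U|.\tag{3}$$
We set the fraction equal to $1/2$ when $X=0$. Equation (3) also makes sense on the boundary. Let $\xi$ have density proportional to $(1-z^2)^\mu$ on $(-1,1)$. Let $\kappa_x$ be the law of $x\xi$, weighted by $e^{\lambda u}$ and normalized.

**Theorem 3.** *Let $\mu>-1$, $\lambda\in\mathbb R$ and $x\ge0$. Let $U$ be a Brownian motion with drift $\lambda$ and initial law $\kappa_x$. Then (3), with $X_0=x$, has a pathwise unique strong solution.*

*If $\lambda=0$, then $X$ is a Bessel process of dimension $2\mu+3$, instantaneously reflected at $0$ when $\mu<-1/2$. In general $X$ is the Doob transform of this process by $e^{-\lambda^2t/2}\,\mathbb Ee^{\lambda x\xi}$. Given $(X_u)_{u\le t}$, the law of $U_t$ is $\kappa_{X_t}$.*

The case $\mu=\lambda=x=0$ is Pitman's theorem.

To compare with [O2], take $n=2$, $X=X^2_1-X^2_2$ and $U=2X^1_1-X^2_1-X^2_2$, and run time at half speed.

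| Kernel | [O2] | This paper |
|---|---|---|
| Interlacing, rational or hyperbolic | $n=2$, $\beta\ge4$ | all $n$, $\beta>2$ |
| Hallnäs–Ruijsenaars | $n=2$, $\beta>1$ | all $n$, $\beta>0$ |
| Interlacing, rational, $n=2$ | $\beta\ge4$, $X_0>0$ | $\beta>0$, $X_0\ge0$ |

The restriction $\beta>2$ is necessary for (1) with the interlacing kernel. Indeed, if $n=2$ and $\mu\le0$, then $g_1$ is nonincreasing while $a_1-g_1$ is a Brownian motion with drift, so interlacing fails with positive probability. The restriction $\mu>-1$ in Theorem 3 is necessary for the kernel to be integrable. For $n\ge3$ and the interlacing kernel, I do not treat $\beta<2$ or a start from the origin.

The driving noise is degenerate, and the singularities of the drift can be reached. To avoid analysing the boundary behaviour directly, we prove uniqueness path by path and exhibit an explicit solution of the forward equation. The superposition principle then connects the two.

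## 2. Proof of Theorem 2

Write $\|\cdot\|_t$ for the supremum norm on $[0,t]$.

**Step 1: a scalar problem.** Let $f$ be continuous with $f(0)>0$. We claim there is a unique continuous nondecreasing $\ell=\Gamma_\mu f$, starting at $0$, with
$$a:=f+\ell\ge0,\qquad a\,d\ell=\mu\,dt,$$
and that
$$\|\Gamma_\mu f-\Gamma_{\mu'}f'\|_t\le\|f-f'\|_t+\sqrt{2|\mu-\mu'|t}.\tag{4}$$

First take two solutions with $\mu=\mu'$. On a subinterval of $[0,t]$ where $\ell-\ell'>\|f-f'\|_t$, we have $a>a'\ge0$, and so
$$a\,d\ell=a'\,d\ell'\le a\,d\ell'.$$
Thus $\ell-\ell'$ cannot increase there. By symmetry this proves (4) for $\mu=\mu'$, and uniqueness.

For $\mu=0$ the solution is $\ell(t)=\sup_{u\le t}(-f(u))^+$. For $\mu>0$ and smooth $f$, the ODE $\dot a=\dot f+\mu/a$ has a global positive solution. Uniform approximation then gives existence for continuous $f$, because $a\,d\ell=\mu\,dt$ passes to uniform limits.

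Finally let $f=f'$ and $\mu\ge\mu'$. Then $d(\ell-\ell')^2=2(a-a')(d\ell-d\ell')$. Where $a<a'$ we have $d\ell\ge d\ell'$, so this is nonpositive. Where $a>a'$ we have $d\ell-d\ell'\le(\mu-\mu')\,dt/a$, so it is at most $2(\mu-\mu')\,dt$. This proves (4).

**Step 2: Lipschitz drift.** Given $R_i=\mu\int_0^\cdot r_i\,du$, the conditions $a_i\ge0$ and $a_i\,d\ell_i=\mu\,dt$ say exactly that
$$\ell_i=\Gamma_\mu\big(a_i(0)+v_i-v_{i+1}-R_{i+1}-\ell_{i+1}\big),\qquad i=k-1,\dots,1.$$
By (4), $\ell$ is a non-anticipating Lipschitz function of $(a(0),v,R)$. Suppose we replace $r$ by a bounded Lipschitz function on $\mathbb R^{2k-1}$ and keep only the constraints $a_i\ge0$. Then Picard iteration and Gronwall's inequality give a unique global solution, continuous in all the data.

**Step 3: a priori bounds.** Fix $T$, and let $\delta>0$ be a lower bound for the gaps of $y$ on $[0,T]$ (any $\delta>0$ if $k=2$). Consider a solution of (2), for as long as all $g_i>0$.

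For $z\notin[y_i,x_i]$ put
$$p(z)=c(y_i-z)-c(x_i-z)=\int_{y_i}^{x_i}\frac{du}{s(u-z)^2}>0 .$$
For $i<k$,
$$b_i=\mu\Big(\sum_{j\ne i}p(x_j)-\sum_{j\ne i}p(y_j)\Big).$$
Interlacing gives $p(x_j)\ge p(y_j)$ for $i<j<k$.

Suppose $g_i<\delta/2$. If $i\ge2$, then $a_{i-1}>\delta/2$. Hence $d\ell_{i-1}=\mu\,dt/a_{i-1}$, and $p(y_j)\le g_i/s(\delta/2)^2$ for $j<i$. For $\mu>0$ we also have $a_i>0$ at almost every time, and $d\ell_i\ge\mu\,dt/a_i$. Therefore
$$dg_i\ge b_i\,dt\ge-Cg_i\,dt,\qquad C=\mu k/s(\delta/2)^2.$$
For $\mu=0$ we simply have $dg_i\ge0$ in this region. In both cases
$$g_i(t)\ge\min\{g_i(0),\delta/2\}\,e^{-Ct}.$$

When $a_{k-1}>1$, we have $dx_k=dw+b_k\,dt$ with $b_k\ge-\mu kc(1)$. So $x_k$ is bounded below on $[0,T]$. Interlacing now bounds $x_2,\dots,x_k$. Since $\Sigma x-\Sigma y-w$ is constant, $x_1$ is bounded too.

Thus on $[0,T]$ every solution stays in a compact set $F\subset E\cap\{\text{all }g_i>0\}$, which can be chosen locally uniformly in the data. Apply Step 2 with a bounded Lipschitz function equal to $r$ near $F$. The bounds just proved prevent the resulting solution from leaving $F$, so it solves (2). Every solution of (2) coincides with it. $\square$

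## 3. The generator identity

Fix $k\ge2$. In Case I let $\mathcal O=C_k\times C_{k-1}$. In Case II let $\mathcal O=\mathbb R^{2k-1}$. In both cases let $E$ be the closure of $G$ in $\mathcal O$; in Case I this agrees with the earlier definition.

The pointwise identity in the next lemma is a standard kernel identity (see, for example, [HR]). We also need it across the boundary of $G$.

**Lemma 4.** *On $G$,*
$$(H_k^x-e_k)K_k=(H_{k-1}^y-e_{k-1})K_k.\tag{5}$$
*In Case I, $K_k\in W^{1,1}_{\rm loc}(\mathcal O)$ and (5) holds in distributions on $\mathcal O$.*

*Proof.* Consider Case I. List the coordinates of $(x,y)$ as $z_p$, with $q_p=1$ for an $x$-coordinate and $q_p=-1$ for a $y$-coordinate. Write $s_{pm}=s(z_p-z_m)$, and similarly $c_{pm}$. Then $\log K=-\mu\sum_{p<m}q_pq_m\log|s_{pm}|$. The identities
$$c'=-s^{-2},\qquad c^2=s^{-2}+\varepsilon^2,\qquad c_{12}c_{13}+c_{21}c_{23}+c_{31}c_{32}=\varepsilon^2$$
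give
$$\frac{(\Delta_x-\Delta_y)K}{K}=\mu(\mu+1)\sum_{p<m}\frac{q_p+q_m}{s_{pm}^2}+\mu^2\varepsilon^2\Big(2k-2+2\sum_{p<m<l}q_pq_mq_l\Big).$$
The triple sum is the coefficient of $t^3$ in $(1+t)^k(1-t)^{k-1}$, which is $-(k-1)$. So the last bracket vanishes. As $\mu(\mu+1)=\theta(\theta-1)$, we get $H^x_kK=H^y_{k-1}K$. Translation invariance of $K$ then gives (5).

Case II follows by the substitution $y_j\mapsto y_j+\mathrm i\pi/(2\varepsilon)$ in these identities for logarithmic derivatives. Again $\mu(\mu+1)=\theta(\theta-1)$.

Now take a point of $\partial G\cap\mathcal O$ in Case I. The gaps $\gamma\in\{a_i,g_i\}$ that vanish there involve disjoint pairs of coordinates, since no two entries of a row coincide. Locally $K_k=\Pi h$, where $h$ is smooth and $\Pi=\prod_\gamma\gamma_+^\mu$. Since $\mu>0$, we have $\Pi\in W^{1,1}_{\rm loc}$.

The operator $\partial_{x_i}^2-\partial_{y_j}^2$ annihilates any distribution that depends on $(x_i,y_j)$ only through $x_i-y_j$. Hence $(\Delta_x-\Delta_y)\Pi=0$. By the product rule, the distribution $(\Delta_x-\Delta_y)K_k$ is a locally integrable function. So (5), which holds off a closed null set, holds in distributions. $\square$

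**Lemma 5.** *In Case I, $\psi_k$ is bounded on bounded subsets of $C_k$. In Case II, $\psi_k=D^\theta F_k$, where $F_k$ is smooth and positive on $\mathbb R^k$, and $\nabla\log F_k$ is bounded and Lipschitz.*

*Proof.* In Case I use $x_i-y_j\le x_i-x_{j+1}$ for $i\le j$, and $y_j-x_i\le y_j-y_i$ for $j<i<k$. These give $K\le s(x_1-x_k)^{\mu(k-1)}$, and the claim follows by induction.

In Case II fix $x^k=x\in C_k$, and write $\psi_k(x)$ as an integral over the rows $x^1,\dots,x^{k-1}$. With $x^0$ empty, put
$$N_j(u)=\#\{i:x^j_i>u\}-\#\{i:x^{j-1}_i>u\}.$$
Use $s(|z|)\le Ce^{\varepsilon|z|}$ and $\cosh\varepsilon z\ge e^{\varepsilon|z|}/2$, and write each distance as the integral of the indicator that $u$ separates the two points. This bounds the integrand by $C\exp\int_{\mathbb R}I(u)\,du$, where
$$I(u)=\sum_{j\le k}\Big[\lambda_j\big(N_j-\mathbf 1_{u<0}\big)-\theta\varepsilon N_j(N_j-1)\Big].$$

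Let $R=\max|x_i|$ and $\gamma=\theta\varepsilon-\frac12(\max\lambda_i-\min\lambda_i)>0$. For $u>R$ the integers $N_j$ sum to zero, so $I\le-\gamma\sum N_j^2$. In particular $I(u)\le-\gamma$ if some entry of the array exceeds $u$. For $u<-R$ the same argument applies to $N_j-1$. On $[-R,R]$, $I$ is bounded. So the integrand is at most $C_x\exp(-\gamma\max_{i,j}|x^j_i|)$, and $\psi_k(x)<\infty$.

Finally,
$$F_k(x)=\int_{C_{k-1}}e^{\lambda_k(\Sigma x-\Sigma y)}\prod_{i,j}\big(\cosh\varepsilon(x_i-y_j)\big)^{-\theta}D(y)^{2\theta}F_{k-1}(y)\,dy.$$
Each $x$-derivative of this integrand, of any order, is bounded by a constant times the integrand. The remaining claims follow. $\square$

Write $\varphi=\psi_{k-1}$ and $\Lambda f(x)=\int f(x,y)\,\Lambda_k(x,dy)$. If row $k-1$ is an $L_{k-1}$-diffusion, the formal generator of rows $k$ and $k-1$ in (1) is
$$A=\sum_{i<k}\Big[\tfrac12(\partial_{x_i}+\partial_{y_i})^2+(\partial_i\log\varphi)(y)\,(\partial_{x_i}+\partial_{y_i})\Big]+\tfrac12\partial_{x_k}^2+\lambda_k\partial_{x_k}+\sum_{i\le k}b_i\partial_{x_i}.$$

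**Proposition 6.** *The function $\psi_k$ is smooth on $C_k$, and $H_k\psi_k=e_k\psi_k$. For $f\in C_c^\infty(\mathcal O)$,*
$$L_k\Lambda f=\Lambda Af\quad\text{on }C_k.\tag{6}$$
*Moreover $\Lambda f\in C_c^\infty(C_k)$ in Case I, and $\Lambda f\in C_c^\infty(\mathbb R^k)$ in Case II.*

Note that $f$ need not vanish, or satisfy any boundary condition, on $E\setminus G$.

*Proof.* By induction, $\varphi$ is smooth and $H_{k-1}\varphi=e_{k-1}\varphi$. Put $M=K_k\varphi$ and $h=\varphi f$. By (5) and the product rule,
$$(H^x_k-e_k)(Mf)=ML^y_{k-1}f+\nabla_xM\cdot\nabla_xf+\tfrac12M\Delta_xf+\tfrac12\operatorname{div}_y(h\nabla_yK_k-K_k\nabla_yh).$$
Add and subtract $\sum_{i<k}\partial_{y_i}(M\partial_{x_i}f)$. Since $(\partial_{x_i}+\partial_{y_i})\log M=b_i+\partial_i\log\varphi$ and $\partial_{x_k}\log M=b_k+\lambda_k$, we obtain
$$(H^x_k-e_k)(Mf)=MAf+\operatorname{div}_yJ,$$
where
$$J=\tfrac12(h\nabla_yK_k-K_k\nabla_yh)-M(\partial_{x_i}f)_{i<k}.$$
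We claim that integration in $y$ gives
$$(H_k-e_k)\int Mf\,dy=\int MAf\,dy\quad\text{on }C_k.\tag{7}$$

In Case I the calculation is valid in distributions by Lemma 4, and $J$ has compact support. So (7) holds in distributions. Substitute $y_j=x_{j+1}+t_j(x_j-x_{j+1})$. Both integrands become $\prod_jt_j^{\mu-1}(1-t_j)^\mu$ times a smooth function of $(x,t)\in C_k\times[0,1]^{k-1}$. Both integrals are therefore smooth in $x$, and (7) holds pointwise.

In Case II, both $h$ and $K_k$ are $D(y)^\theta$ times a smooth function of $y$. The derivatives of $D(y)^\theta$ cancel in $J$. So $J$ is $D(y)^{2\theta}$ times a smooth compactly supported field, and $\int_{C_{k-1}}\operatorname{div}_yJ\,dy=0$.

It remains to prove the eigenvalue equation, after which (6) follows from (7). Restrict $x$ to a compact subset of $C_k$. We apply (7) to cutoffs $f=\chi(y)$ tending to $1$, which is allowed because (7) is local in $x$. For these, $Af=L_{k-1}\chi$.

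*Case II.* Take $\chi(y)=\eta(|y|^2/R^2)$, with $\eta$ smooth, compactly supported and equal to $1$ near $0$. Lemma 5 and the bound $zc(z)\le1+\varepsilon|z|$ give $\|L_{k-1}\chi\|_\infty=O(1/R)$. Let $R\to\infty$.

*Case I.* No cutoff is needed for $k=2$. Otherwise take $\chi=\prod_{i=2}^{k-1}\eta((y_{i-1}-y_i)/\delta)$, with $\eta$ smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. After an integration by parts, the right side of (7) is
$$-\int\varphi\,\big(\tfrac12K_k\Delta\chi+\nabla_yK_k\cdot\nabla\chi\big)\,dy.\tag{8}$$
Here $\varphi$ is bounded, by Lemma 5. Also
$$K_k\le Cg_1^\mu a_{k-1}^\mu\prod_{i=2}^{k-1}\min(a_{i-1},g_i)^\mu,\qquad|\nabla_yK_k|\le CK_k\sum_j\Big(\frac1{a_j}+\frac1{g_j}\Big).$$
The derivatives of $\chi$ are supported in the sets $\{a_{i-1}+g_i\le2\delta\}$. On such a set both $y_{i-1}$ and $y_i$ lie within $2\delta$ of $x_i$. By the displayed bounds, the integrals of $K_k$ and $|\nabla_yK_k|$ over it are $O(\delta^{\mu+2})$ and $O(\delta^{\mu+1})$ respectively.

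So (8) is $O(\delta^\mu)$, and $\int M\chi\,dy\to\psi_k$ locally uniformly. Hence $\psi_k$ is a continuous distributional solution of $H_k\psi_k=e_k\psi_k$. It is smooth by elliptic regularity. $\square$

## 4. A Markov function criterion for singular drifts

The next lemma is a variant of the criteria of Rogers–Pitman [RP] and Kurtz [K]. It rests on the following result.

**Superposition principle** (Trevisan [T, Theorem 2.5]). *Let $A=\frac12\mathsf a:\nabla^2+\mathsf b\cdot\nabla$ on $\mathbb R^d$ have Borel coefficients, with $\mathsf a$ symmetric and nonnegative definite. Let $(\rho_t)_{t\le T}$ be a weakly continuous family of probability measures solving $\partial_t\rho=A^*\rho$, with $\int_0^T\int(|\mathsf a|+|\mathsf b|)\,d\rho_t\,dt<\infty$. Then the martingale problem for $A$ has a continuous solution with marginals $\rho_t$.*

Let $\mathcal O\subset\mathbb R^d$ be open, with one-point compactification $\mathcal O\cup\{\partial\}$. Let $E\subset\mathcal O$ be relatively closed and let $N\subset E$ be Borel. Let $A$ have Borel coefficients on $E$, with $\mathsf a$ locally bounded. An *$A$-process* on $[0,T]$ is a continuous process $Z$ in $E\cup\{\partial\}$ such that:

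- $Z$ spends zero time in $N$, and $\int_0^T(\mathbf 1_F|\mathsf b|)(Z_t)\,dt<\infty$ almost surely for each compact $F\subset E$;
- $f(Z_t)-\int_0^tAf(Z_u)\,du$ is a martingale for each $f\in C_c^\infty(\mathcal O)$, where $f=Af=0$ at $\partial$.

**Lemma 7.** *Let $S$ be a Borel subset of a Euclidean space, $\pi:E\to S$ a continuous map, and $Q_t$ a sub-Markov semigroup on $S$ with $Q_0=\mathrm{id}$. Let $\Lambda$ be a Markov kernel with $\Lambda(x,\cdot)$ concentrated on $\pi^{-1}(x)\cap E_0$, for a fixed Borel set $E_0\subset E$. Assume the following for all $T$.*

*(i) For each $x\in S$, the measures $\rho_t=\delta_xQ_t\Lambda$ satisfy $\int_0^T\rho_t(N)\,dt=0$, $\int_0^T\rho_t(\mathbf 1_F|\mathsf b|)\,dt<\infty$ for compact $F\subset E$, and*
$$\rho_tf=\rho_0f+\int_0^t\rho_u(Af)\,du,\qquad f\in C_c^\infty(\mathcal O).$$

*(ii) For each $z\in E_0$, all $A$-processes started at $z$ avoid $\partial$ and have the same law.*

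*Then $Q_t1=1$, and for each $x$ there is an $A$-process $Z$ with initial law $\Lambda(x,\cdot)$, unique in law. The process $\pi(Z)$ is Markov with semigroup $Q$. Given its path up to time $t$, the law of $Z_t$ is $\Lambda(\pi(Z_t),\cdot)$.*

*Proof.* Fix $x$ and $T$. Choose nonnegative $\chi_m\in C_c^\infty(\mathcal O)$ whose positivity sets cover $\mathcal O$. Define
$$\Phi(z)=\sum_m\alpha_m\chi_m(z)\,(1,z)\in\mathbb R^{d+1},\qquad\Phi(\partial)=0.$$
Take $\alpha_m>0$ decreasing so fast that this series converges in $C_b^2$, the series for $\mathsf a^{1/2}\nabla\Phi$ converges uniformly on $E$, and the series for $A\Phi$ converges in $L^1(\rho_t\,dt)$. The map $\Phi$ is continuous and injective on the compact space $\mathcal O\cup\{\partial\}$, so it is a homeomorphism onto its image.

Let $\tilde\rho_t=\Phi_*\rho_t+(1-\rho_t(E))\delta_0$. For $h\in C_c^\infty(\mathbb R^{d+1})$, apply (i) to $h\circ\Phi^{(m)}-h(0)$, where $\Phi^{(m)}$ is a partial sum, and let $m\to\infty$. This shows that $\tilde\rho_t$ is weakly continuous and solves a forward equation on $\mathbb R^{d+1}$. At $\Phi(z)$, $z\in E$, its drift is $A\Phi(z)$ and its covariance is $(\nabla\Phi)^\top\mathsf a\,\nabla\Phi(z)$. Elsewhere both are zero. These coefficients are integrable.

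The superposition principle gives a continuous process with marginals $\tilde\rho_t$. It stays in the compact set $\Phi(E\cup\{\partial\})$. Let $Z$ be its image under $\Phi^{-1}$. Every $f\in C_c^\infty(\mathcal O)$ equals $h\circ\Phi$ with $h(p_0,p)=\eta(p_0)f(p/p_0)$, for a suitable $\eta\in C_c^\infty(0,\infty)$. Together with (i), this shows that $Z$ is an $A$-process.

By conditioning on $Z_0$, (ii) extends to every initial law on $E_0$. So $Z$ avoids $\partial$, $Q_t1=1$, and every $A$-process with initial law $\delta_x\Lambda$ has marginals $\delta_xQ_t\Lambda$. The laws for different $T$ are consistent. Conditioning on $\pi(Z_0)$ shows further that, for any probability measure $m$ on $S$,
$$\text{an $A$-process with initial law }m\Lambda\text{ has marginals }mQ_t\Lambda.\tag{9}$$

Now weight the law of $Z$ by $f_1(\pi Z_{t_1})$, with $f_1$ bounded and positive, and normalize. The shifted process $Z_{t_1+\cdot}$ is again an $A$-process, and its initial law has the form $m\Lambda$. Applying (9) repeatedly in this way gives, for $t_1<\dots<t_j$ and bounded Borel $h$,
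$$\mathbb E\Big[h(Z_{t_j})\prod_{i\le j}f_i(\pi Z_{t_i})\Big]=\big(Q_{t_1}f_1Q_{t_2-t_1}f_2\cdots Q_{t_j-t_{j-1}}f_j\Lambda h\big)(x).$$
This proves the remaining assertions. $\square$

## 5. Proof of Theorem 1

### 5.1 The one-row diffusions

In Case I, $L_k$ has smooth coefficients on $C_k$. Let $Q$ be the semigroup of its minimal diffusion. Non-explosion will follow from Lemma 7.

In Case II we use the theorem of Cépa and Lépingle [CL, Section 3]: for every $\theta>0$ and every starting point in $\overline{C_k}$, the equation
$$dX_i=dB_i+\theta\sum_{j\ne i}\frac{dt}{X_i-X_j}$$
has a unique global strong solution in $\overline{C_k}$, and each interaction term is locally integrable in time.

By Lemma 5, $\nabla\log\psi_k$ differs from this drift by a bounded function. So Girsanov's theorem gives a weak $L_k$-diffusion. Since $\log D$ is concave on $C_k$,
$$(x-x')\cdot\big(\nabla\log D(x)-\nabla\log D(x')\big)\le0.\tag{10}$$
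As $\nabla\log F_k$ is Lipschitz, Gronwall's inequality gives pathwise uniqueness. The $L_k$-diffusion is therefore a global strong solution. Let $Q$ be its semigroup.

Itô's formula for $|X|^2$ shows that $\mathbb E|X_t|^2<\infty$. Up to a bounded term, the drift of $-\sum_iiX_i$ is $\theta\sum_{i<j}(j-i)\,c(X_i-X_j)$, a sum of positive terms. Hence
$$\mathbb E\int_0^T\sum_{i<j}c(X_i-X_j)\,dt<\infty.\tag{11}$$

### 5.2 Adding one row

Assume that the $L_{k-1}$-diffusion does not explode. This is clear for $k=2$.

**Uniqueness for a fixed input.** Given $X^k(0)$, the path $y$ of row $k-1$ and the path $w$ of $W_k$, row $k$ of (1) has at most one solution on any time interval. In Case I, with strictly interlacing initial data, this follows from Theorem 2. In Case II,
$$b(x,y)=\theta\nabla\log D(x)+\theta\big(\nabla\log D(y),0\big)+\tilde b(x,y),\tag{12}$$
with $\tilde b$ bounded and Lipschitz. The difference of two solutions is absolutely continuous, and (10) gives $\frac d{dt}|x-x'|^2\le C|x-x'|^2$.

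The set of pairs (input, solution) on $[0,t]$ is Borel, and its projection to the input is injective. By the Lusin–Souslin theorem, the inputs that admit a solution form a Borel set, on which the solution is a Borel function of the input. Since this holds for each $t$, that function is non-anticipating.

We now apply Lemma 7 with $\mathcal O,E,A$ as in Section 3, $N=E\setminus G$, $\pi(x,y)=x$ and $\Lambda(x,\cdot)=\delta_x\otimes\Lambda_k(x,\cdot)$. The drift is set to zero on $N$. Take $E_0=G$ in Case I and $E_0=E$ in Case II.

**Hypothesis (i).** Let $F\subset E$ be compact. In Case I, the drift on $F$ is $O(1+\sum_i1/a_i)$ and the density of $\Lambda_k$ is $O(\prod_ia_i^\mu)$. Since $\mu>0$, the function $\Lambda(\mathbf 1_F|\mathsf b|)$ is bounded. Also $\rho_t(N)=0$.

In Case II, the density of $\Lambda_k$ on $F$ is $O(D(y)^{2\theta})$. So (12) gives
$$\Lambda(\mathbf 1_F|\mathsf b|)(x)\le C\Big(1+\sum_{i<j}c(x_i-x_j)\Big).$$
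Then (11) gives both the integrability and $\int_0^T\rho_t(N)\,dt=0$.

In both cases the forward equation follows from Itô's formula for $\Lambda f$ along the $L_k$-diffusion, together with (6).

**Hypothesis (ii).** Let $(X,Y)$ be an $A$-process started at a point of $E_0$, and let $\zeta$ be its hitting time of $\partial$. On an extension of the probability space there is a Brownian motion $(B',B_k)$ in $\mathbb R^{k-1}\times\mathbb R$ such that, before $\zeta$,
$$dY=dB'+\nabla\log\varphi(Y)\,dt,$$
and $X$ solves row $k$ of (1) with input $Y$ and $w(t)=B_k(t)+\lambda_kt$. Before $\zeta$, $Y$ agrees with the global $L_{k-1}$-diffusion driven by $B'$, which is independent of $w$.

In Case I, $X$ agrees before $\zeta$ with the global solution of Theorem 2. So $(X,Y)$ stays in a compact subset of $\mathcal O$ on bounded time intervals, and $\partial$ is never reached.

In Case II, (12) and Itô's formula show that $\log(1+|X|^2)$ has bounded diffusion coefficient and drift at most $C(1+|\nabla\log D(Y)|)$. This bound is integrable on $[0,T]$, by (11) for row $k-1$. Again $\partial$ is never reached.

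In both cases $X$ is a fixed Borel function of $(X(0),Y,w)$, whose law is determined. This proves (ii).

Lemma 7 now shows that the $L_k$-diffusion does not explode, and yields the following statement.

> $(\ast)$ Let $x\in S_k$, and let $Y$ be an $L_{k-1}$-diffusion with initial law $\Lambda_k(x,\cdot)$, independent of $W_k$. Almost surely, row $k$ of (1) with input $(Y,W_k)$ has a unique global solution $X$ started at $x$. It is an $L_k$-diffusion. Given $(X(u))_{u\le t}$, the law of $Y(t)$ is $\Lambda_k(X(t),\cdot)$.

Indeed, the $A$-process supplied by the lemma has an input with exactly this law, and the solution is a Borel function of the input.

### 5.3 Induction

The theorem is trivial for one row. Assume it for $n-1$ rows. Conditioning on $X^{n-1}(0)$ shows that $Y=X^{n-1}$ is an $L_{n-1}$-diffusion with initial law $\Lambda_n(x,\cdot)$. The first $n-1$ rows are independent of $W_n$. So $(\ast)$ gives assertions 1 and 2.

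By the induction hypothesis and this independence, given the paths of $Y$ and $W_n$ up to time $t$, rows $1,\dots,n-2$ at time $t$ have law $\nu_{Y(t)}$. Those two paths determine $X^n$ up to time $t$. Conditioning on the path of $X^n$ and using $(\ast)$ gives assertion 3. $\square$

## 6. Proof of Theorem 3

Assume first that $\lambda=0$. On $E=\{(v,u):v\ge0,\ \sqrt v\ge u\}\subset\mathcal O=\mathbb R^2$ write
$$a=\sqrt v,\qquad g=a-u,\qquad x=\pi(v,u)=a+g.$$
The generator of (3) is
$$A=2v\,\partial_v^2+2\sqrt v\,\partial_v\partial_u+\tfrac12\partial_u^2+(1+\mu g/x)\,\partial_v.$$
Its drift is bounded. So $A$-processes started at a point do not explode, have finite moments of all orders, and are weak solutions of (3).

We apply Lemma 7 with $N=\emptyset$, $E_0=\{g>0\}\cup\{(0,0)\}$, $Q$ the Bessel semigroup of dimension $2\mu+3$, and
$$\Lambda f(x)=\mathbb E\,f\big(x^2(1+\xi)^2/4,\ x\xi\big).$$

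**The forward equation.** For $f\in C_c^\infty(\mathbb R^2)$, the function $\Lambda f$ is smooth and compactly supported on $[0,\infty)$. We claim that
$$\Big(\tfrac12\partial_x^2+\frac{\mu+1}x\,\partial_x\Big)\Lambda f=\Lambda Af,\qquad x>0.\tag{13}$$
For $\mu>0$, this is (6) with $k=2$, $\varepsilon=0$ and $\lambda=0$, applied to $f(a_1^2,a_1-g_1)$ and divided by $2$. Compact support is not needed there, because (6) is local in the top row.

For fixed $f$ and $x$, both sides of (13) are real-analytic in $\mu>-1$. Indeed, they are integrals against the law of $\xi$ of bounded functions that are affine in $\mu$. So (13) holds for all $\mu>-1$.

A Bessel process of dimension $2\mu+3>1$ satisfies $dX=dB+(\mu+1)\,dt/X$ and spends zero time at $0$. Itô's formula and (13) therefore give hypothesis (i).

For hypothesis (ii) it is enough, by the Yamada–Watanabe theorem, to prove pathwise uniqueness. Let $V,V'$ be solutions with the same $U$ and the same starting point in $E_0$.

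**Pathwise uniqueness for $-1<\mu\le0$.** We use the local time method of [RY, Ch. IX, §3]. Since
$$d\langle V-V'\rangle=4(\sqrt V-\sqrt{V'})^2dt\le4|V-V'|\,dt,$$
the local time of $V-V'$ at $0$ vanishes. By Tanaka's formula, $V\vee V'$ and $V\wedge V'$ are also solutions. So we may assume $V\ge V'$.

Let $h(v,u)=v^{3/2}/3-uv/2$. Itô's formula applies to $h$, by approximating $v^{3/2}$ with $(v+\eta)^{3/2}$, and
$$Ah=-\frac u2+\frac\mu2\,\frac{g^2}x,$$
where $g^2/x=0$ at the origin. At fixed $u$,
$$\partial_ah=ag,\qquad\partial_a(g^2/x)=2ag/x^2.$$
So on $E$ the function $h$ is strictly increasing in $v$, while $Ah$ is nonincreasing in $v$. Hence
$$0\le\mathbb E\big[h(V_t,U_t)-h(V'_t,U_t)\big]=\mathbb E\int_0^t\big[Ah(V,U)-Ah(V',U)\big]\,d\tau\le0.$$
Thus $V=V'$.

**Pathwise uniqueness for $\mu>0$.** For $\eta>0$,
$$d\sqrt{V+\eta}=\sqrt{\frac V{V+\eta}}\,dU+\Big[\frac{\mu\,g/X}{2\sqrt{V+\eta}}+\frac\eta{2(V+\eta)^{3/2}}\Big]dt.$$
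Both drift terms are nonnegative. Taking expectations and letting $\eta\downarrow0$ shows that $V$ spends zero time at $0$. The stochastic integral therefore converges to $U_t-U_0$, and so $g=a-U$ is nondecreasing. Comparing $d(U+g)^2$ with (3) gives
$$2a\,dg=\mu\,(g/X)\,dt.\tag{14}$$

Both $g$ and $g'$ are positive for $t>0$. This is clear if $g_0>0$. From the origin it follows from $g_t\ge m_t:=\max_{\tau\le t}(-U_\tau)>0$.

Where $g>g'$ we have $aX>a'X'\ge0$, and (14) gives
$$aX\,d\log g=\tfrac\mu2\,dt=a'X'\,d\log g'\le aX\,d\log g'.$$
Hence $(\log(g/g'))^+$ is nonincreasing on $(0,\infty)$. If $g_0>0$, it follows that $g\le g'$.

From the origin, we have $0\le g-m\le a$. So (14) gives $d(g-m)^2\le2a\,dg\le\mu\,dt$. Therefore
$$g_t/g'_t\le1+\sqrt{\mu t}/m_t.$$
By the law of the iterated logarithm, the right side has lower limit $1$ as $t\downarrow0$. Again $g\le g'$. By symmetry $g=g'$ in both cases.

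**Conclusion.** Lemma 7 gives a weak solution for which $X$ has the stated law and $U_t$ has the stated conditional law. By pathwise uniqueness and the Yamada–Watanabe theorem, this solution is strong.

For general $\lambda$, put $\phi(x)=\mathbb Ee^{\lambda x\xi}$ and change measure on $[0,t]$ by the density $e^{\lambda U_t-\lambda^2t/2}/\phi(x)$. This gives $U$ drift $\lambda$ and initial law $\kappa_x$. It preserves equation (3), strong existence and pathwise uniqueness. The conditional expectation of the density given $(X_u)_{u\le t}$ is $e^{-\lambda^2t/2}\phi(X_t)/\phi(x)$. This identifies the law of $X$, and Bayes' formula gives the conditional law $\kappa_{X_t}$. $\square$
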